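\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lm}[thr]{Lemma}
\newcommand{\po}{\partial\Omega}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\uu}{\underline{u}}

\title[The quaternionic Monge-Amp\`ere equation]{The Dirichlet problem for the quaternionic Monge-Amp\`ere equation on hypercomplex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a strictly pseudoconvex domain in a hypercomplex manifold, the quaternionic Monge-Amp\`ere equation with smooth data can have no classical solution. This happens in a flat manifold with holonomy in $SL(n,\HH)$, and also on a ball. On the other hand, a subsolution yields a smooth solution whenever the tangent bundle has a superharmonic norm. This covers all hyperk\"ahler manifolds, and small domains in every hypercomplex manifold.
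\end{abstract}

\maketitle

Consider a hypercomplex manifold $(M,I,J,K)$ of real dimension $4n$, $n\geq2$, with a hyperhermitian metric $g$ (section \ref{sec:not} contains the definitions). Following Alesker and Verbitsky \cite{av1}, one attaches to a smooth function $u$ its quaternionic Hessian $H(u)$, and calls $u$ plurisubharmonic if $H(u)\geq0$. For a smoothly bounded domain $\Omega\Subset M$, the Dirichlet problem for the quaternionic Monge-Amp\`ere equation is
\begin{equation}\label{DP}
\left\{
\begin{array}{l}
u\in\cC^\infty(\bar\Omega),\quad H(u)\geq0\\
\det H(u)=f\;\mbox{ in }\;\Omega\\
u=\varphi\;\mbox{ on }\;\po
\end{array}
\right.
\end{equation}
where $f,\varphi\in\cC^\infty(\bar\Omega)$ and $f>0$. A subsolution is a plurisubharmonic function $\uu\in\cC^\infty(\bar\Omega)$ with $\det H(\uu)\geq f$ in $\Omega$ and $\uu=\varphi$ on $\po$. One always exists if $\Omega$ is strictly pseudoconvex.

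We decide whether (\ref{DP}) is solvable in every strictly pseudoconvex domain, as its complex counterpart is. It is not. What matters is the growth of parallel vectors for the Obata connection, which in general preserves no metric. We control this growth by a norm on $TM$ which is strictly superharmonic along quaternionic lines, see (\ref{norm}).

\begin{thr}\label{exist}
Suppose that (\ref{DP}) has a subsolution. If $TM$ has a superharmonic norm over $\bar\Omega$, then (\ref{DP}) has a unique solution. Such a norm exists in each of the following cases:\\
i) $M$ is hyperk\"ahler or, more generally, $TM$ has a filtration by parallel subbundles whose successive quotients have parallel metrics;\\
ii) $M$ is a quotient of a hyperk\"ahler cone by homotheties of the cone;\\
iii) $M$ is arbitrary and $\Omega$ lies in a small enough neighborhood of a point.
\end{thr}

The assumption on the norm cannot be dropped.

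\begin{thr}\label{flat}
For every $n\geq2$ there are a flat hypercomplex manifold with holonomy in $SL(n,\HH)$, a metric $g$ with parallel volume form, a strictly pseudoconvex domain $\Omega$ and a smooth $\varphi$, such that (\ref{DP}) with $f=1$ has no solution, even in $\cC^2(\Omega)\cap\cC(\bar\Omega)$.
\end{thr}

Curvature alone can have the same effect.

\begin{thr}\label{balls}
For every $n\geq2$ there is a hypercomplex structure on $\mathbb{R}^{4n}$ for which all Euclidean balls $B_R$ centered at $0$ are strictly pseudoconvex, and\\
i) if $R^2<2\pi$, then (\ref{DP}) is solvable in $B_R$ for all $f$ and $\varphi$;\\
ii) if $R^2>2\pi\frac{2n-1}{2n-2}$, then for $f=1$ and some quadratic polynomial $\varphi$ there is no solution in $\cC^2(B_R)\cap\cC(\bar B_R)$.
\end{thr}

Part i) is a case of Theorem \ref{exist}, so on these balls our criterion is asymptotically sharp as $n\to\infty$. We do not know what happens for the remaining radii.

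The complex problem was solved in strictly pseudoconvex domains of $\mathbb{C}^n$ in \cite{ckns}, and of almost complex manifolds in \cite{p}. In $\HH^n$, Alesker \cite{a1} found smooth solutions in the ball and asked about other strictly pseudoconvex domains. Zhu \cite{z} solved (\ref{DP}) in all domains of $\HH^n$ with a subsolution, and Ma and Zhu \cite{mz} recently extended this to quotients of $\HH^n$ by translations. As far as we know, these flat cases were the only ones treated so far. For continuous viscosity solutions on manifolds see \cite{hl}.

On closed manifolds the equation was solved in the flat hyperk\"ahler case in \cite{a2}, in the hyperk\"ahler case in \cite{ds}, and in the locally conformally hyperk\"ahler case in \cite{gv}. Alesker and Verbitsky \cite{av2} conjectured that it is solvable on closed HKT manifolds with trivial canonical bundle. The domain in Theorem \ref{flat} has trivial canonical bundle, and the Hessian of its defining function is an HKT metric (see \cite{av1}). So the analogue of the conjecture for manifolds with boundary is false. We make no claim about the closed case.

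Theorem \ref{exist} is proved in sections \ref{sec:est} and \ref{sec:norm}, and the other two in section \ref{sec:ex}. The final section shows that maximal plurisubharmonic functions with smooth boundary values have no universal H\"older exponent.

\numberwithin{equation}{section}\numberwithin{thr}{section}

\section{notation}\label{sec:not}

A hypercomplex structure is a triple of complex structures with $IJ=-JI=K$. It is preserved by a unique torsion free connection $\nabla$, the Obata connection \cite{o}. Conversely, almost complex structures preserved by a torsion free connection are integrable. Geodesics, parallel transport and the curvature $R$ always refer to $\nabla$. In sums, the letters $L$ and $L'$ run over $\{{\rm id},I,J,K\}$.

A real symmetric form $B$ on $T_xM$ is hyperhermitian if $B(LX,LY)=B(X,Y)$ for all $L$. Its eigenvalues with respect to $g$ come in quadruples. The product of $n$ of them, one from each quadruple, is the Moore determinant $\det B$. If $U$ is positive and hyperhermitian, there are vectors $e_1,\ldots,e_n$ such that the $Le_p$ form a $U$-orthonormal basis. For hyperhermitian $B\geq0$ the inequality of means gives
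\begin{equation}\label{amgm}
\sum_pB(e_p,e_p)\geq n\left(\frac{\det B}{\det U}\right)^{1/n}.
\end{equation}

The quaternionic Hessian is the hyperhermitian form
$$H(u)(X,Y)=\sum_L\nabla^2u(LX,LY).$$
Up to a constant factor it corresponds to the form $\partial\partial_Ju$ of \cite{av1}. If $H(u)>0$, then $u$ is called strictly plurisubharmonic. The domain $\Omega$ is strictly pseudoconvex if it has a smooth defining function $\rho$ which is strictly plurisubharmonic on $\bar\Omega$. Then $\varphi+a\rho$ is a subsolution for large $a$.

Let $V$ be a real vector bundle with a connection and an auxiliary metric, and let $\Phi$ be a function on $V$. For $\xi\in V_x$ and $X\in T_xM$, let $\xi_X(t)$ be the parallel transport of $\xi$ along the geodesic with initial velocity $X$. For $\eta\in T_xM$ we put
$$\Delta_\eta\Phi(\xi)=\sum_L\frac{d^2}{dt^2}\Big|_{t=0}\Phi(\xi_{L\eta}(t)).$$
For a function $u$ on $M$ this gives $\Delta_\eta u=H(u)(\eta,\eta)$.

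A \emph{superharmonic norm} on $V$ over $\bar\Omega$ is a continuous function $N$ on $V|_{\bar\Omega}$, positively homogeneous of degree one and positive off the zero section, with the following property. For $x\in\Omega$ and $\xi\in V_x\setminus\{0\}$ the functions $t\mapsto N(\xi_X(t))$ are of class $\cC^2$ near $0$, and
\begin{equation}\label{norm}
\Delta_\eta N(\xi)\leq-c|\eta|^2|\xi|\quad\mbox{ for all }\eta\in T_xM,
\end{equation}
with a fixed $c>0$. The triangle inequality is not required. We call $N$ smooth if it is smooth off the zero section. Supersolutions depending on a point and a vector were used by Krylov \cite{k} to estimate derivatives in stochastic control problems.

\section{comparison principle}

\begin{prp}\label{cp}
Assume that some $\rho\in\cC^2(\bar\Omega)$ is strictly plurisubharmonic. Let $u,v\in\cC^2(\Omega)\cap\cC(\bar\Omega)$ be plurisubharmonic, with $\det H(u)\geq\det H(v)$ in $\Omega$ and $u\leq v$ on $\po$. Then $u\leq v$ in $\Omega$.
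\end{prp}

\textit{Proof:} Let $\varepsilon>0$. At an interior maximum of $u+\varepsilon\rho-v$ we would have $H(v)>H(u)\geq0$, and so $\det H(v)>\det H(u)$. Hence the maximum is attained on $\po$, and we let $\varepsilon\to0$. $\;\Box$

\section{a priori estimates}\label{sec:est}

Here $u$ solves (\ref{DP}), $\uu$ is a subsolution and $N$ is a superharmonic norm on $TM$. We bound $u$ in $\cC^{1,1}(\bar\Omega)$. The positive constants $C$ and $c$ depend only on $\Omega$, the hypercomplex structure, $g$, $N$, $\|\log f\|_{\cC^2}$ and $\|\uu\|_{\cC^4}$.

\subsection{commutation formulas}

The curvature drops out of the three identities we need. For hyperk\"ahler metrics, cancellations of this kind are used in \cite{ds} and \cite{gv}.

\begin{lm}\label{curv}
For all vectors $X,\xi$ and for $L'\in\{I,J,K\}$,
$$\sum_LR(L\xi,L'L\xi)=0,\qquad\sum_LR(X,L\xi)L\xi=0.$$
\end{lm}

\textit{Proof:} Let $X,Y$ be of type $(0,1)$ and $Z$ of type $(1,0)$ for $I$. The vector $R(X,Y)Z$ is of type $(1,0)$, and by the Bianchi identity also of type $(0,1)$, so it vanishes. Since $R(X,Y)$ commutes with $J$, which exchanges the two types, $R(X,Y)=0$. Thus the two-form $R$ is invariant under $I$, and likewise under $J$ and $K$. In particular
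$$R(J\xi,K\xi)=-R(\xi,I\xi).$$
This is the first formula for $L'=I$, and the other cases follow by permuting $I,J,K$ cyclically.

Applying $I$ to the Bianchi identity for real vectors $X,\xi,I\xi$, we get
$$R(X,\xi)\xi+R(X,I\xi)I\xi=IR(\xi,I\xi)X.$$
Adding the same equality for $J\xi$ in place of $\xi$ gives the second formula. $\;\Box$

\begin{lm}\label{comm}
The form $U=H(u)$ satisfies
\begin{align}
(\nabla_XU)(\xi,\xi)&=\sum_L\nabla^3u(L\xi,L\xi,X),\label{i1}\\
(\nabla_XU)(\xi,\xi)&=\sum_L(\nabla_{L\xi}U)(L\xi,X),\label{i2}\\
\sum_L(\nabla^2_{L\eta,L\eta}U)(\xi,\xi)&=\sum_L(\nabla^2_{L\xi,L\xi}U)(\eta,\eta).\label{i3}
\end{align}
\end{lm}

\textit{Proof:} The tensor $\nabla^3u$ is symmetric in its last two arguments, and
$$\nabla^3u(X,Y,Z)-\nabla^3u(Y,X,Z)=-du(R(X,Y)Z).$$
So (\ref{i1}) follows from the second formula of Lemma \ref{curv}.

The right side of (\ref{i2}) is $\sum_{L,L'}\nabla^3u(L\xi,L'L\xi,L'X)$. For $L'\neq{\rm id}$ the tensor $\sum_LL\xi\otimes L'L\xi$ is antisymmetric, so these terms vanish by the first formula of Lemma \ref{curv}. The terms with $L'={\rm id}$ give the right side of (\ref{i1}).

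Differentiating (\ref{i2}), we see that the left side of (\ref{i3}) equals
$$\sum_{L,L'}(\nabla^2_{L'\eta,L\xi}U)(L\xi,L'\eta).$$
The right side equals the same sum with the two derivatives exchanged. Their difference is
$$-\sum_{L,L'}U(R(L'\eta,L\xi)L\xi,L'\eta)-\sum_{L,L'}U(L\xi,R(L'\eta,L\xi)L'\eta),$$
and both sums vanish by Lemma \ref{curv}. $\;\Box$

Let the vectors $Le_p$ form a $U$-orthonormal basis at a given point, and put
$$\cL=\sum_p\Delta_{e_p},\qquad\cT=\sum_p|e_p|^2,\qquad\|B\|^2=\sum_{p,r,L}B(e_p,Le_r)^2.$$
On functions on $\Omega$, the operator $\cL$ is the linearization of $\log\det H$. We have $\cL u=n$, and $\cT\geq c$ by (\ref{amgm}).

In a parallel real frame along a geodesic, the equation reads
$$\tfrac14\log{\det}_{\mathbb{R}}U=\log f+\tfrac14\log{\det}_{\mathbb{R}}g.$$
Differentiating it once and twice, we obtain
\begin{align}
\Big|\sum_p(\nabla_XU)(e_p,e_p)\Big|&\leq C|X|,\label{d1}\\
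\sum_p(\nabla^2_{X,X}U)(e_p,e_p)&\geq\|\nabla_XU\|^2-C|X|^2.\label{d2}
\end{align}

\subsection{uniform estimate}

\begin{lm}\label{unif}
The solution satisfies $\uu\leq u\leq C$ in $\Omega$ and $|du|\leq C$ on $\po$.
\end{lm}

\textit{Proof:} Let $h$ solve the linear problem ${\rm tr}_g\nabla^2h=0$, $h|_{\po}=\varphi$. Since ${\rm tr}_g\nabla^2u=\frac14{\rm tr}_gU>0$, Proposition \ref{cp} and the maximum principle give $\uu\leq u\leq h$. The three functions agree on $\po$. $\;\Box$

\subsection{gradient estimate}

\begin{lm}\label{grad}
The bound $|du|\leq C$ holds in $\Omega$.
\end{lm}

\textit{Proof:} Regard $du$ as a function on $TM$. By (\ref{i1}) and (\ref{d1}),
\begin{equation}\label{Ldu}
|\cL(du)(\xi)|=\Big|\sum_p(\nabla_\xi U)(e_p,e_p)\Big|\leq C|\xi|.
\end{equation}
Let $\Lambda\geq0$ be the maximum of $du/N$, attained at a unit vector $\xi$. If $\xi$ lies over $\po$, we use Lemma \ref{unif}. Otherwise $du-\Lambda N$ has an interior maximum at $\xi$, so
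$$0\geq\cL(du-\Lambda N)(\xi)\geq-C+c\Lambda\cT.$$
As $\cT\geq c$, this bounds $\Lambda$. $\;\Box$

\subsection{$\cC^{1,1}$ estimate}

We begin at the boundary. Put $w=u-\uu\geq0$. Let $\delta$ be the $g$-distance to $\po$ and $\nu$ its gradient. Fix $\varepsilon\geq c$ with $H(\uu)\geq4\varepsilon g$. The following barrier is that of Guan \cite{g}.

\begin{lm}\label{barrier}
There are controlled constants $a,t>0$ such that $b=w+t\delta-a\delta^2$ satisfies $b\geq0$ and $\cL b\leq-\varepsilon\cT$ in $\{\delta\leq t/a\}$.
\end{lm}

\textit{Proof:} Clearly $b\geq0$ there. Since $\cL w\leq n-4\varepsilon\cT$, in this set
$$\cL b\leq n-3\varepsilon\cT+Ct\cT-\sum_pB(e_p,e_p),$$
where $B(X,X)=\varepsilon|X|^2+2a\sum_Ld\delta(LX)^2$. We have $\det B=\varepsilon^{n-1}(\varepsilon+2a)$, so by (\ref{amgm}) the last sum is at least $n$ for large $a$. Then we take $t$ small. $\;\Box$

In the next lemma the commutators are absorbed by squares of tangential derivatives, as in \cite{ckns} and, for nonconstant structures, \cite{p}. Fix $P\in\po$ and a coordinate ball $W=\{|x|<r\}$ centered at $P$, of small controlled radius.

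\begin{lm}\label{oneside}
Let $X$ be a vector field and $\Psi$ a function, both smooth on $\bar W\cap\bar\Omega$. If $Xw\leq\Psi$ on $W\cap\po$, with equality at $P$, then
$$\nu Xw(P)\leq C,$$
where $C$ depends also on $r$, $\|X\|_{\cC^2}$ and $\|\Psi\|_{\cC^2}$.
\end{lm}

\textit{Proof:} Let $Y_1,\ldots,Y_{4n-1}$ be an orthonormal frame of $\ker d\delta$, and put
$$S=\sum_k(Y_kw)^2,\qquad\cE=\sum_{k,p,L}\big((Le_p)Y_kw\big)^2.$$
By (\ref{Ldu}) and Lemma \ref{grad},
$$\cL(Xw)=2\sum_{E}\nabla^2u(E,\nabla_EX)+O(\cT),$$
where $E$ runs over the vectors $Le_p$. Write $\nabla_EX=\sigma(E)\nu+\sum_k\sigma_k(E)Y_k$, with bounded one-forms $\sigma,\sigma_k$. Then
$$\nabla^2u(E,Y_k)=EY_kw+O(|E|),$$
$$\nabla^2u(E,\nu)=U(E,\nu)-\sum_{L'\neq{\rm id}}\nabla^2u(L'E,L'\nu).$$
In the last sum $L'\nu\in\ker d\delta$, and $L'E$ is, up to sign, a basis vector of the same length as $E$. So these terms are of the kind treated in the preceding line. Moreover $\sum_E\sigma(E)U(E,\nu)=\sigma(\nu)$ is bounded. Therefore
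$$|\cL(Xw)|\leq C\cT+C\sqrt{\cT\cE}.$$
This applies also to each $Y_k$, and we get
$$\cL(Xw+S)\geq2\cE-C\sqrt{\cT\cE}-C\cT\geq-C\cT.$$

Now let $v=Xw-\Psi+S-a_1|x|^2-a_2b$, with $a_2\geq0$. Since $S=0$ on $\po$, for large $a_1$ we have $v\leq0$ on $\partial(W\cap\Omega)$. By Lemma \ref{barrier}, $\cL v\geq0$ for large $a_2$. Hence $v\leq0=v(P)$ in $W\cap\Omega$, and $\nu v(P)\leq0$. As $\nu S(P)=0$ and $\nu b(P)\leq C$, the lemma follows. $\;\Box$

For the double normal derivative we use the method of Trudinger \cite{t}.

\begin{lm}\label{bdry}
The bound $|\nabla^2u|\leq C$ holds on $\po$.
\end{lm}

\textit{Proof:} For $Y,Y'$ tangent to $\po$ we have $\nabla^2w(Y,Y')=(\nu w)\nabla^2\delta(Y,Y')$, which is bounded. Lemma \ref{oneside} with $X=\pm Y_k$ and $\Psi=0$ bounds the mixed derivatives. Since ${\rm tr}_g\nabla^2u>0$, it remains to bound $U(\nu,\nu)$ from above.

Let $\cH$ be the orthogonal complement of $\nu,I\nu,J\nu,K\nu$. On $\po$, for $\eta\in\cH$,
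\begin{equation}\label{tang}
U(\eta,\eta)=H(\uu)(\eta,\eta)+(\nu w)H(\delta)(\eta,\eta).
\end{equation}
Let $\mu>0$ be the minimum of this expression over all unit vectors of $\cH|_{\po}$, attained at $\eta\in\cH_P$. We claim that $\mu\geq c$.

We may assume $\mu<2\varepsilon$. Extend $\eta$ to a unit section of $\cH$ near $P$ with controlled derivatives, and put $\kappa=-H(\delta)(\eta,\eta)$. Since $0\leq\nu w\leq C$, (\ref{tang}) gives $\kappa\geq c$ at $P$, and hence in a ball of controlled radius. In this ball, by (\ref{tang}),
$$\nu w\leq\Psi:=\frac{H(\uu)(\eta,\eta)-\mu}{\kappa}\quad\mbox{ on }\po,$$
with equality at $P$. Lemma \ref{oneside} with $X=\nu$ gives $\nabla^2u(\nu,\nu)\leq C$ at $P$. So $U(P)\leq Cg$, and then the equation gives $U(P)\geq cg$. This proves the claim.

Thus at every boundary point $cg\leq U\leq Cg$ on $\cH$, and $U(\nu,\cdot)$ is bounded on $\cH$. Hence the $U$-orthogonal projection $\eta_0$ of $\nu$ onto $\cH$ is bounded. Finally,
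$$f=\det(U|_{\cH})\,\big(U(\nu,\nu)-U(\eta_0,\eta_0)\big)$$
gives $U(\nu,\nu)\leq C$. $\;\Box$

We turn to the interior. Inequality (\ref{kato}) below is a directional form of inequalities in \cite{a2} and \cite{gv}. Its constant $2$ is what allows us to use the same norm as for the gradient.

\begin{lm}\label{inter}
The bounds $cg\leq U\leq Cg$ hold in $\Omega$.
\end{lm}

\textit{Proof:} Consider the function $\lambda(\xi)=U(\xi,\xi)$ on $TM$. For $\xi\neq0$ put $B_L=\nabla_{L\xi}U$. By (\ref{i3}) and (\ref{d2}),
\begin{equation}\label{Llam}
\cL\lambda(\xi)\geq\sum_L\|B_L\|^2-C|\xi|^2.
\end{equation}
We claim that
\begin{equation}\label{kato}
\sum_{p,L'}\big((\nabla_{L'e_p}U)(\xi,\xi)\big)^2\leq2\lambda(\xi)\sum_L\|B_L\|^2.
\end{equation}
Both sides are homogeneous of degree four in $\xi$ and independent of the basis, so we may assume $\xi=e_1$. The terms with $p=1$ give $\sum_LB_L(e_1,e_1)^2$. For $p>1$, (\ref{i2}) and the Cauchy-Schwarz inequality give
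$$\sum_{L'}\Big(\sum_LB_L(Le_1,L'e_p)\Big)^2\leq4\sum_{L,L'}B_L(e_1,L'e_p)^2,$$
because $B_L$ is hyperhermitian. On the other hand,
$$\|B_L\|^2\geq B_L(e_1,e_1)^2+2\sum_{p>1}\sum_{L'}B_L(e_1,L'e_p)^2.$$
This proves (\ref{kato}). Together with (\ref{Llam}) it yields
$$\cL\sqrt\lambda\,(\xi)\geq-C|\xi|^2/\sqrt{\lambda(\xi)}.$$

Let $\Lambda$ be the maximum of $\sqrt\lambda/N$, attained at a unit vector $\xi$. If $\xi$ lies over $\po$, we use Lemma \ref{bdry}. Otherwise
$$0\geq\cL(\sqrt\lambda-\Lambda N)(\xi)\geq-C/\Lambda+c\Lambda\cT,$$
and again $\Lambda\leq C$. The lower bound for $U$ follows from the equation. $\;\Box$

To pass to the real Hessian we add a gradient term, which absorbs the remaining commutators (compare \cite{p}).

\begin{lm}\label{full}
The bound $|\nabla^2u|\leq C$ holds in $\Omega$.
\end{lm}

\textit{Proof:} The operator $\cL$ is now uniformly elliptic, so (\ref{Ldu}) gives $\cL|du|^2\geq c|\nabla^2u|^2-C$. Let $\Theta(\xi)=\nabla^2u(\xi,\xi)$. Commuting derivatives in (\ref{d2}), we get $\cL\Theta(\xi)\geq-C(1+|\nabla^2u|)$ for unit $\xi$.

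Let $\Lambda\geq0$ be the maximum of $\Theta+|du|^2$ on unit vectors. If it is attained over $\Omega$, then $\Theta(\xi)+(|du|^2-\Lambda)|\xi|^2$ has an interior maximum there. Applying $\cL$ gives
$$0\geq c|\nabla^2u|^2-C(1+|\nabla^2u|+\Lambda).$$
At that point $\Lambda\leq|\nabla^2u|+C$, so $\Lambda\leq C$. Over $\po$ we use Lemma \ref{bdry}. Thus $\nabla^2u\leq Cg$, and the trace of $\nabla^2u$ is positive. $\;\Box$

\medskip
\textit{Proof of the first assertion of Theorem \ref{exist}:} Consider (\ref{DP}) with the right sides $f_s=sf+(1-s)\det H(\uu)$, $s\in[0,1]$. The function $\uu$ is a subsolution for every $s$ and a solution for $s=0$. The operator $\cL$ is elliptic and has no term of order zero, so the set of $s$ for which a solution exists is open.

The above estimates are uniform in $s$. In coordinates, $\log\det H(u)$ is concave in $D^2u$, and by Lemma \ref{inter} it is uniformly elliptic along the solutions. For such equations a global $\cC^2$ bound implies a global $\cC^{2,\gamma}$ bound, by the Evans-Krylov theorem and its boundary version (see \cite{ckns} and \cite[Chapter 17]{gt}). Schauder estimates bound all higher derivatives, so the set is closed. Uniqueness follows from Proposition \ref{cp}. $\;\Box$

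\section{superharmonic norms}\label{sec:norm}

\begin{lm}\label{ext}
Let $V'\subset V$ be a parallel subbundle. If $V'$ has a smooth superharmonic norm $N'$ and $V/V'$ has a superharmonic norm $N''$, then $V$ has a superharmonic norm.
\end{lm}

\textit{Proof:} Let $\pi:V\to V/V'$ be the projection. Extend $N'$ to a function $F$ on $V$ which is homogeneous of degree one, and smooth and positive off the zero section. As $V'$ is parallel, $\Delta_\eta F=\Delta_\eta N'$ at nonzero vectors of $V'$. By smoothness and homogeneity,
$$\Delta_\eta F(\xi)\leq(-c|\xi|+C|\pi\xi|)|\eta|^2\quad\mbox{ for }\xi\neq0.$$
Also $\Delta_\eta(N''\circ\pi)(\xi)\leq-c|\pi\xi||\eta|^2$. This holds even if $\pi\xi=0$, because then $N''\circ\pi$ vanishes on all parallel transports of $\xi$. So $F+aN''\circ\pi$ is a superharmonic norm for large $a$. $\;\Box$

\medskip
\textit{End of the proof of Theorem \ref{exist}:} i) If a bundle has a parallel metric, then $(a-\uu)|\xi|$ with $a>\max\uu$ is a smooth superharmonic norm on it. We apply Lemma \ref{ext} successively to the quotients of $TM$ by the members of the filtration. In the hyperk\"ahler case $\nabla$ is the Levi-Civita connection, and one step suffices.

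ii) On a cone with metric $g_0$ and radius function $r$ we have $\nabla^2r^2=2g_0$ and $|dr|=1$. Hence
$$\Delta_\eta r^{-1}=r^{-3}\Big(3\sum_Ldr(L\eta)^2-4|\eta|_{g_0}^2\Big)\leq-r^{-3}|\eta|_{g_0}^2.$$
So $|\xi|_{g_0}/r$ is superharmonic, and it descends to the quotient.

iii) In coordinates $x$ centered at the point, $|x|^2$ is strictly plurisubharmonic near $0$. On $\{|x|^2\leq\varepsilon/2\}$ the function $N=(\varepsilon-|x|^2)|\xi|$ satisfies
$$\Delta_\eta N(\xi)\leq(-c+C\sqrt\varepsilon)|\eta|^2|\xi|,$$
and we take $\varepsilon$ small. $\;\Box$

\section{counterexamples}\label{sec:ex}

Both examples are total spaces of bundles with an instanton connection over a manifold of quaternionic dimension one (compare \cite{v}). The connection will not be unitary.

\subsection{two manifolds}

Let $q\in\HH$, and let $z\in\HH^{n-1}$ be a row vector. We take $M=\Sigma\times\HH^{n-1}$, with a real one-form $A$ and a metric $g_\Sigma=|dq|^2/h$ on $\Sigma$, in one of two ways:
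\begin{itemize}
\item[(a)] $\Sigma=\HH$, $\;A={\rm Re}(q\,i\,d\bar q)$, $\;h=1$;
\item[(b)] $\Sigma=(\HH\setminus\{0\})/(q\sim2q)$, $\;A=-\gamma\,d\log|q|$ with $\gamma=\frac1{n-1}$, $\;h=|q|^2$.
\end{itemize}
Put $\theta=dz+Az$ and $g=g_\Sigma+|\theta|^2$. We let $I,J,K$ act on the values of the coframe $(dq,\theta)$ by left multiplication by $i,j,k$. For vectors $X,Y$ we write $x=dq(X)$ and $y=dq(Y)$.

In case (a), define a connection by
\begin{equation}\label{obata}
\nabla dq=0,\qquad(\nabla_X\theta)(Y)=-A(X)\theta(Y)-y\,i\,\bar x\,z.
\end{equation}
The right side is left $\HH$-linear in $Y$, so $I,J,K$ are parallel. We have $d\theta=(dA)z-A\wedge\theta$ and $dA(X,Y)=xi\bar y-yi\bar x$, so $\nabla$ is torsion free. Hence $M$ is hypercomplex and $\nabla$ is its Obata connection.

In case (b), $\theta=|q|^\gamma d\tilde z$ with $\tilde z=|q|^{-\gamma}z$. So $M$ is the quotient of an open subset of $\HH^n$ by the map
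$$(q,\tilde z)\mapsto(2q,2^{-\gamma}\tilde z),$$
which lies in $SL(n,\HH)$. The volume form of $g$ is the Euclidean one in the coordinates $(q,\tilde z)$. Formula (\ref{obata}) holds without its last term.

In both cases the fibers $\{q={\rm const}\}$ and the zero section $\{z=0\}$ are totally geodesic, and carry their standard flat structures. The group $Sp(n-1)$ acts on $z$ from the right and preserves $I,J,K$ and $g$.

In the real coordinates $q_0,\ldots,q_3$ define the operator
$$P_\beta=h\sum_{l=0}^3\Big(\frac{\partial}{\partial q_l}-\beta A_l\Big)^2$$
on $\Sigma$. With $\Delta$ the Euclidean Laplacian, in the two cases we have respectively
\begin{equation}\label{Pbeta}
P_\beta\psi=\Delta\psi+\beta^2|q|^2\psi,\qquad P_\beta\psi=|q|^{2-\beta\gamma}\Delta(|q|^{\beta\gamma}\psi),
\end{equation}
the first formula being for radial $\psi$. Indeed, in case (a) the form $A$ is divergence free, has length $|q|$ and vanishes on the radial direction.

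Our barriers have the shape of the singular solutions of Pogorelov (see \cite{b} for the complex case).

\begin{lm}\label{hess}
Let $\alpha>0$, $m=1+\alpha/2$ and $\beta=\alpha/m$. Let $v=\psi(q)^m|z|^\alpha$. At points where $\psi>0$, $P_\beta\psi\geq0$ and $z\neq0$, we have $H(v)\geq0$ and
$$\det H(v)=c_{n,\alpha}\,\psi^{mn-1}(P_\beta\psi)\,|z|^{n\alpha-2(n-1)},$$
with a constant $c_{n,\alpha}>0$.
\end{lm}

\textit{Proof:} Let $\tau=\langle z,\theta\rangle/|z|^2=d\log|z|+A$. Since $xi\bar x$ is imaginary, $\langle z,xi\bar xz\rangle=0$, and (\ref{obata}) gives
$$(\nabla_X\tau)(X)=|\theta(X)|^2/|z|^2-2\tau(X)^2.$$
We have $d\log v=\alpha\tau+\sigma$, where $\sigma=m(d\log\psi-\beta A)$ is a form on $\Sigma$. Write $\sigma(X)={\rm Re}(xs)$ with $s\in\HH$. Write also $\theta(X)=\zeta z+z'$, with $\zeta\in\HH$ and $z'$ orthogonal to $\HH z$, so that $\tau(X)={\rm Re}\,\zeta$. Summing over the vectors $LX$, we get
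\begin{align*}
\frac{H(v)(X,X)}{v}&=|\alpha\zeta+xs|^2+2\alpha|\zeta|^2+4\alpha\frac{|z'|^2}{|z|^2}+({\rm div}\,\sigma)|x|^2\\
&=\alpha(\alpha+2)\Big|\zeta+\frac{xs}{\alpha+2}\Big|^2+4\alpha\frac{|z'|^2}{|z|^2}+\Big({\rm div}\,\sigma+\frac{|s|^2}{m}\Big)|x|^2,
\end{align*}
with the Euclidean divergence. The last term equals $m\psi^{-1}(P_\beta\psi)|x|^2/h$. Moreover
$$g(X,X)=|\zeta|^2|z|^2+|z'|^2+|x|^2/h,$$
and the substitution $\zeta\mapsto\zeta+xs/(\alpha+2)$ is $\HH$-linear and unipotent. Both claims follow. $\;\Box$

By (\ref{Pbeta}), $P_11\geq0$. So the lemma with $\alpha=2$ shows that $|z|^2$ is plurisubharmonic, and its Hessian is positive on the fibers. For a function $\chi$ on $\Sigma$ we have $H(\chi)=(\Delta\chi)|dq|^2$. Hence, if $G\Subset\Sigma$ is a domain with a smooth defining function $\chi$ and $\Delta\chi>0$ on $\bar G$, then
\begin{equation}\label{dom}
\Omega=\{(q,z)\in G\times\HH^{n-1}:\rho<0\},\qquad\rho=\chi(q)+|z|^2,
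\end{equation}
is strictly pseudoconvex.

\subsection{nonexistence of solutions}

\begin{prp}\label{non}
Let $0<\alpha<2-2/n$ and $\beta=2\alpha/(\alpha+2)$. Suppose that there is a smooth function $\psi$ on an open subset of $G$ such that
\begin{equation}\label{psi}
Z=\{\psi\geq0\}\mbox{ is compact},\qquad\max\psi>0,\qquad P_\beta\psi>0\mbox{ on }Z.
\end{equation}
Then for large $\Lambda$ the problem (\ref{DP}) in the domain (\ref{dom}), with $f=1$ and $\varphi=\Lambda|z|^2$, has no solution in $\cC^2(\Omega)\cap\cC(\bar\Omega)$.
\end{prp}

\textit{Proof:} Suppose that $u$ is a solution. The constants below do not depend on $\Lambda$. Put $u_0(q)=u(q,0)$ and $D=u-u_0$.

By Proposition \ref{cp}, $u$ is invariant under $Sp(n-1)$. On each fiber of $\Omega$, which is a ball, $u$ is thus radial and subharmonic. Hence $D\geq0$, and for fixed $q\in G$,
\begin{equation}\label{quad}
D(q,z)=O(|z|^2)\quad\mbox{ as }z\to0.
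\end{equation}
The function $u_0$ is subharmonic in $G$ and vanishes on $\partial G$. So $u_0\leq0$, and $H(u_0)\geq0$ on $\Omega$. Choose $a>0$ with $\det H(a\rho)\geq1$. Proposition \ref{cp} gives $u\geq\Lambda|z|^2+a\rho$, and therefore
\begin{equation}\label{start}
D\geq\Lambda|z|^2-C.
\end{equation}

Fix $r_0>0$ with $Z\times\{|z|\leq r_0\}\subset\Omega$. Fix $s_*\in(0,\max\psi)$ such that $P_\beta(\psi-s)\geq c$ on $Z$ for $0\leq s\leq s_*$. On $Z\times\HH^{n-1}$ put
$$v_s=(\psi-s)_+^m|z|^\alpha,\qquad m=1+\alpha/2.$$
By (\ref{start}), for large $\Lambda$ we have $D\geq Tv_0$ on $Z\times\{|z|=r_0\}$, where $T=c\Lambda$. We shall carry this inequality down to $z=0$, with a small loss in $s$. Let $\kappa=2(n-1)-n\alpha>0$.

Suppose that $D\geq Tv_s$ on $Z\times\{|z|=r\}$, where $r\leq r_0$ and $0\leq s\leq s_*$. Let $E$ be the maximum of $Tv_s-D$ on $Z\times\{|z|\leq r\}$. If $E>0$, then, since $D\geq0$, it is attained at a point with $\psi>s$ and $0<|z|<r$. This is an interior point, so there
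$$H(u)\geq H(u_0)+TH(v_s)\geq TH(v_s).$$
By Lemma \ref{hess}, $1\geq cT^n(\psi-s)^{mn-1}r^{-\kappa}$ at this point, that is,
$$\psi-s\leq\varepsilon(r):=\Big(\frac{r^\kappa}{cT^n}\Big)^{1/(mn-1)}.$$
So in any case $E\leq T\varepsilon(r)^mr^\alpha$. On $Z\times\{|z|=r/2\}$ we obtain
$$\frac{D}{T|z|^\alpha}\geq\Big((\psi-s)_+^m-2^\alpha\varepsilon(r)^m\Big)_+\geq\big(\psi-s-2\varepsilon(r)\big)_+^m,$$
because $m\geq1$ and $m\geq\alpha$. Thus $D\geq Tv_{s+2\varepsilon(r)}$ on $Z\times\{|z|=r/2\}$.

If $\Lambda$ is large, then $\sum_{l\geq0}2\varepsilon(2^{-l}r_0)\leq s_*$. By induction, $D\geq Tv_{s_*}$ on $Z\times\{|z|=2^{-l}r_0\}$ for all $l$. At a point $q$ with $\psi(q)>s_*$ this contradicts (\ref{quad}), as $\alpha<2$. $\;\Box$

\medskip
\textit{Proof of Theorem \ref{flat}:} We use case (b), with any $\alpha\in(0,2-2/n)$. Fix $p\in\Sigma$. Let $F$ be a smooth function on $\Sigma\setminus\{p\}$ which, in a chart near $p$, equals $|q|^{-\beta\gamma}|q-p|^{-2}$. By (\ref{Pbeta}), $P_\beta F$ vanishes near $p$, so it is bounded. Also
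$$P_\beta1=\beta\gamma(\beta\gamma+2)>0.$$
Hence $\psi=1-\varepsilon F$ satisfies (\ref{psi}) on $\Sigma\setminus\{p\}$ for small $\varepsilon>0$.

Let $G$ be the complement of a small closed ball around $p$ which is disjoint from $Z$. Let $\chi$ solve $|q|^2\Delta\chi=1$ in $G$ with $\chi=0$ on $\partial G$. By the maximum principle and the Hopf lemma, $\chi$ is a defining function for $G$. Now Proposition \ref{non} applies. $\;\Box$

\medskip
\textit{Proof of Theorem \ref{balls}:} We use case (a). For $\chi=|q|^2-R^2$ the domain (\ref{dom}) is $B_R$, which is thus strictly pseudoconvex. By (\ref{Pbeta}), the smooth function
$$\psi_\beta=\frac{\sin(\beta|q|^2/2)}{|q|^2}$$
satisfies $P_\beta\psi_\beta=0$, while $P_\beta|q|^2\geq8$.

i) The vertical bundle $V=\ker dq$ is parallel. The quotient $TM/V$ has a parallel metric, so it has a superharmonic norm as in section \ref{sec:norm}. By Lemma \ref{ext} and Theorem \ref{exist}, it is enough to find a smooth superharmonic norm on $V$.

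By (\ref{obata}), geodesics project to straight lines in $\HH$, and parallel transport along a curve multiplies the length of $\xi\in V$ by $\exp(-\int A)$. Hence, for a function $\psi$ of $q$,
$$\Delta_\eta(\psi|\xi|)=(P_1\psi)\,|dq(\eta)|^2|\xi|.$$
If $R^2<2\pi$, then $\psi=\psi_1-\varepsilon|q|^2$ is positive on $\{|q|\leq R\}$ for small $\varepsilon>0$, and $P_1\psi\leq-8\varepsilon$. So the above expression is negative unless $\eta$ is vertical. For vertical $\eta$ we have $\Delta_\eta(|z|^2|\xi|)=8|\eta|^2|\xi|$. By compactness, $(\psi-\varepsilon'|z|^2)|\xi|$ is a superharmonic norm on $V$ over $\bar B_R$ for small $\varepsilon'>0$.

ii) As $\alpha$ increases to $2-2/n$, the number $\beta$ increases to $\frac{2n-2}{2n-1}$. So we can choose $\alpha<2-2/n$ and $R'<R$ with
$$2\pi/\beta<R'^2<4\pi/\beta.$$
Then $\psi_\beta$ is positive at $0$ and negative on $\{|q|=R'\}$. For small $\varepsilon>0$ the function $\psi=\psi_\beta+\varepsilon|q|^2$ on $\{|q|<R'\}$ satisfies (\ref{psi}), and Proposition \ref{non} applies. $\;\Box$

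\section{maximal plurisubharmonic functions}

In strictly pseudoconvex domains of almost complex manifolds, maximal plurisubharmonic functions with smooth boundary values are Lipschitz \cite{p}. Our barriers show that this fails already for flat hypercomplex manifolds. On such a manifold, an upper semicontinuous function is plurisubharmonic if it is subharmonic on quaternionic lines in flat charts. The maximal function with boundary data $\varphi$ is the supremum of all plurisubharmonic $v$ with $\limsup v\leq\varphi$ at $\po$.

\begin{prp}
For every $\alpha\in(0,1)$ there is a strictly pseudoconvex domain in the manifold (b) in which the maximal function with boundary data $|z|^2$ is not locally H\"older continuous with any exponent greater than $\alpha$.
\end{prp}

\textit{Proof:} Take $\psi$ and $\Omega$ from the proof of Theorem \ref{flat}, and let $u$ be the maximal function. The function $v=\psi_+^m|z|^\alpha$ is continuous and nonnegative. By Lemma \ref{hess} it is plurisubharmonic where it is positive, and hence everywhere in $\Omega$.

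On $\po\cap\{v>0\}$ we have $q\in Z$, so $|z|^2=-\chi(q)\geq c$ there. Thus $\varepsilon v\leq|z|^2$ on $\po$ for small $\varepsilon>0$, and $u\geq\varepsilon v$. On the other hand, the maximum principle on $G\times\{0\}$ gives $u(q,0)\leq0$. Therefore, wherever $\psi(q)>0$,
$$u(q,z)-u(q,0)\geq\varepsilon\psi(q)^m|z|^\alpha.\;\Box$$

\end{document}
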